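\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\R}{\mathcal R}

\title{Counting Hamiltonian cycles in $4$-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The double wheel on $n$ vertices has $2(n-2)(n-4)$ Hamiltonian cycles. Hakimi, Schmeichel, and Thomassen conjectured in 1979 that every other $4$-connected planar triangulation of the same order has more. We prove that, for large $n$, the double wheel is the unique minimizer among \emph{all} $4$-connected planar graphs: every other such graph has at least $(5/2-o(1))n^2$ Hamiltonian cycles. We also show that a $4$-connected planar graph with only polynomially many Hamiltonian cycles has a vertex of degree $n^{1-o(1)}$.
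\end{abstract}

\section{Introduction}

Let $h(G)$ denote the number of Hamiltonian cycles of a graph $G$. Whitney \cite{W} proved that $h(G)\ge1$ for $4$-connected planar triangulations, and Tutte \cite{Tu} proved the same for all $4$-connected planar graphs. How small can $h(G)$ be in these two theorems? The \emph{double wheel} is the join of a cycle with two nonadjacent vertices. On $n$ vertices it has exactly $2(n-2)(n-4)$ Hamiltonian cycles.

\begin{conj}[Hakimi, Schmeichel, and Thomassen \cite{HST}]\label{conj}
Among the $4$-connected planar triangulations on $n$ vertices, the double wheel is the only one with the minimum number of Hamiltonian cycles.
\end{conj}

The bound obtained in \cite{HST} was $n/\log_2n$. Brinkmann, Souffriau, and Van Cleemput \cite{BSC} gave a linear bound and checked the conjecture for $n\le25$. Alahmadi, Aldred, and Thomassen \cite{AAT} gave an exponential bound for $5$-connected triangulations, and their method was extended to triangulations with few $4$-cuts in \cite{Lo,LY,LQ}. Liu, Wang, and Yu \cite{LWY} then proved $h(G)\ge cn^2$ for all $4$-connected planar triangulations, with $c$ about $10^{-17}$. For $4$-connected planar graphs in general, Brinkmann and Van Cleemput \cite{BC} proved a linear bound.

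We determine the minimum in Tutte's theorem, and hence in Whitney's, for all large orders.

\begin{theo}\label{main1}
If $G$ is a $4$-connected planar graph on $n$ vertices and $G$ is not a double wheel, then $h(G)\ge(5/2-o(1))n^2$. Hence there is an $n_0$ such that every $4$-connected planar graph on $n\ge n_0$ vertices has at least $2(n-2)(n-4)$ Hamiltonian cycles, with equality only for the double wheel.
\end{theo}

In this generality some restriction on $n$ is necessary: the square antiprism has $29$ Hamiltonian cycles, against $48$ for the double wheel on eight vertices. The $n_0$ given by our proof is very large, so Conjecture~\ref{conj} is not decided here for $26\le n<n_0$.

Liu, Wang, and Yu \cite{LWY} also showed that $h(G)$ is superpolynomial for triangulations whose vertices of degree $4$ are pairwise at distance at least three. Our second result needs no assumption on faces or on vertices of degree $4$. It applies, for example, to all $4$-regular $4$-connected planar graphs.

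\begin{theo}\label{main2}
Fix $K>0$. If $G$ is a $4$-connected planar graph on $n$ vertices and $h(G)\le n^K$, then $G$ has a vertex of degree $n^{1-o(1)}$.
\end{theo}

The arguments of \cite{AAT,LWY} delete many edges while keeping $4$-connectivity, which is impossible in a $4$-regular graph. We count the choices in an inductive construction instead. Its basic operation removes a boundary path and reroutes that path through the pieces it cuts off. This operation goes back to Whitney, Tutte, and Thomassen \cite{W,Tu,Th}.

In Section 2 we set up this operation. In Section 3 we find situations in which it offers many independent choices. In Section 4 we show that a graph with few Hamiltonian cycles is covered by a few balls and some tree-like parts. In Section 5 we deduce that every set of vertices has a large part in a single band of width one or two. In Section 6 we count cycles in such bands and prove both theorems.

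\medskip
We end the introduction with some notation. Throughout, $G$ is a $4$-connected plane graph on $n$ vertices and $f\ge2$ satisfies $h(G)\le2^f$. Logarithms have base $2$, and $2^{\Omega(k)}$ means at least $2^{ck-C}$ for absolute constants $c,C>0$. The \emph{neighbors} of a vertex set are the vertices outside it that are adjacent to it. The subpath of a path $Q$ between $x$ and $y$ is $Q[x,y]$.

Vertices and edges of a plane graph are \emph{outer} if they lie on the infinite face, and \emph{inner} otherwise. Two vertices are \emph{cofacial} if they lie on a common inner face. A \emph{chain} is a sequence of vertices in which consecutive ones are cofacial, and we regard it as a curve. \emph{Distance always means the length of a shortest chain}, and balls and diameters refer to this distance. The \emph{depth} of a vertex is its distance from the outer vertices. A set is \emph{$r$-sparse} if its pairwise distances exceed $r$.

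\section{Preliminaries}

Let $C$ be a union of cycles in a graph $D$. A path or cycle $T$ is \emph{$C$-Tutte} if every component of $D-T$ has at most three neighbors, and at most two if it meets $C$.

\begin{lem}\label{tutte}
Let $D$ be a $2$-connected plane graph with outer cycle $C$.
\begin{itemize}
\item[(i)] \textup{\cite{Th}} For distinct $x,y\in V(C)$ and $e\in E(C)$, some $C$-Tutte path from $x$ to $y$ contains $e$.
\item[(ii)] \textup{\cite{TY,S1}} Any three edges of $C$ lie on a $C$-Tutte cycle.
\item[(iii)] \textup{\cite{TY}} If $C'$ bounds another face, then every edge of $C$ lies on a $(C\cup C')$-Tutte cycle $T$ such that no component of $D-T$ meets both $C$ and $C'$.
\item[(iv)] \textup{\cite{S2}} If $D$ is $4$-connected, then any two edges lie on a Hamiltonian cycle.
\end{itemize}
\end{lem}

A \emph{disc} is a $2$-connected plane graph in which every nonempty set of inner vertices has at least four neighbors. We obtain a smaller disc by keeping a cycle and everything inside it, where the cycle may use new edges drawn in inner faces. All our constructions are of this kind. Thus inner vertices keep their neighbors, and distances never decrease. We write $D+uv$ even if $uv$ is already an edge.

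The $2$-cuts of a disc are the cofacial pairs of nonconsecutive outer vertices. Each leaves two components, called \emph{flaps}, and each flap meets the outer cycle in a path. A path or cycle $T$ in a graph $H$ is \emph{good} if every component of $H-T$ has at most two neighbors. In a disc, Lemma~\ref{tutte}(i) and (ii) produce good paths and cycles.

Let $y$ be an inner vertex and $e$ an outer edge of a disc $D$. Repeatedly replace a flap not containing $y$ by an edge between its two neighbors. The result is a $3$-connected disc $D_y$. One of its outer edges, $e_y$, is $e$ or replaces a flap meeting $e$. By Lemma~\ref{tutte}(i),
\begin{equation}\label{torso}
\text{distinct Hamiltonian cycles of $D_y$ through $e_y$ expand to distinct good cycles through $e$.}
\end{equation}

\begin{lem}\label{delete}
For distinct $x,y\in V(G)$, the graph $G-x-y$ is Hamiltonian. If it has only one Hamiltonian cycle, then it is outerplanar, and it is a cycle unless $x,y$ lie on a common face of $G$.
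\end{lem}
\begin{proof}
Suppose $x,y$ lie in different faces of $G-x-y$, bounded by $C$ and $C'$. As $G$ is $4$-connected, the cycles in Lemma~\ref{tutte}(iii) are Hamiltonian. A unique Hamiltonian cycle therefore contains $C\cup C'$, and then $G-x-y=C$.

Otherwise, draw $x,y$ in the outer face of the disc $G-x-y$. Some outer path $Q$ contains the neighbors of $x$ and has no neighbor of $y$ in its interior. Every flap is adjacent to both $x$ and $y$, so it contains an end of $Q$. By Lemma~\ref{tutte}(ii), every outer edge lies on a good cycle through both ends of $Q$, and this cycle is Hamiltonian. A unique Hamiltonian cycle is therefore the outer cycle.
\end{proof}

A \emph{patch} $P$ consists of a disc $D$, two outer vertices $s,t$ (the \emph{tips}), and a set of outer edges other than $st$ (the \emph{marks}), such that every flap contains a tip or an end of a mark. A \emph{route} is a Hamiltonian path from $s$ to $t$ through the marks. Let $W(P)$ be the number of routes. Patches have at most one mark unless we say otherwise.

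A \emph{lens} is a patch with no mark. A patch is \emph{loose} if it is a lens or its tips are consecutive on the outer cycle. A patch with one mark $cc'$ has three \emph{sides}: the outer paths $A$ from $s$ to $c$, $B$ from $c'$ to $t$, and the \emph{base} $S$ from $s$ to $t$.

\begin{lem}\label{exist}
Every patch has a route, and so does every patch with two marks and consecutive tips. A lens with nonconsecutive tips has at least two routes, and so does a loose patch with an inner vertex.
\end{lem}
\begin{proof}
A good path with at least three vertices through the tips and marks is Hamiltonian, since a remaining component would be a flap. So Lemma~\ref{tutte}(i) and (ii) give the first statement. In a lens with nonconsecutive tips we may mark either outer edge at $s$. With consecutive tips we may add any outer edge other than $st$ as a mark, and no route contains all of them if there is an inner vertex.
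\end{proof}

We cut patches at $2$-cuts $\{u,v\}$ in two ways. The cut is a \emph{neck} if one of its flaps, $U$, contains no tip. \emph{Splitting} there gives two patches: $D[U\cup\{u,v\}]+uv$ with tips $u,v$ and the old mark, and $D-U+uv$ with the old tips and the mark $uv$. The product of their numbers of routes is at most $W(P)$.

Suppose instead that a flap $U$ contains $s$, but not $t$ and no end of a mark. The \emph{end piece} $E(s,v;u)$ is the patch $D[U\cup\{u,v\}]+uv$ with tips $s,u$ and mark $uv$. Without their last edge, its routes are the paths from $s$ to $v$ with vertex set $U\cup\{v\}$.

An outer path $Q$ is \emph{clean} if no flap has all its outer vertices in the interior of $Q$. The sides of a patch are clean. Let $K$ be a connected set of inner vertices with one or two neighbors outside a clean path $Q$. Let $Q_K=Q[p,p']$ be the shortest subpath containing its other neighbors. We call $K$ a \emph{pocket} of $Q$ if $K\cup Q_K$ encloses no further vertex.

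\begin{lem}\label{pocket}
For a pocket $K$, the graph on $K\cup Q_K$ is a patch $P_K$ with tips $p,p'$ and at most one mark. If $K$ has one neighbor outside $Q$, then $P_K$ is a lens.

If $K$ has two such neighbors $q,q'$, with $q$ on the side of $p$, add $q,q'$, their edges to $K$, and the edges $pq,p'q'$. This gives a patch $P_K^+$ with tips $p,q$ and mark $p'q'$. Its routes give disjoint paths from $p$ to $p'$ and from $q$ to $q'$ that together cover $P_K^+$.
\end{lem}
\begin{proof}
A cut vertex of $P_K$ would cut off a subset of $K$ with at most three neighbors. As $Q$ is clean, a flap of $P_K$ without tips lies in $K$, so it is adjacent to both $q$ and $q'$. On the outer path of $P_K$ through $K$, the neighbors of $q$ precede those of $q'$. So the flap contains the last neighbor of $q$, and we mark an outer edge at that vertex.

A flap of $P_K^+$ avoiding $p,p',q,q'$ would have two neighbors in $D$, which is impossible. The last statement follows from planarity.
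\end{proof}

We say that $Q$ \emph{absorbs} $K$ when $Q_K$ is replaced by a route of $P_K$.

We now define \emph{peeling $A$} in a patch with sides $A,B,S$ and mark $cc'$, where $c'\ne t$. Let $u$ be the last vertex of $S$ cofacial with a vertex of $A$. Let $v$ be the last vertex of $A$ cofacial with $u$, and put $Q=A[v,c]$. We allow a second mark on $S[u,t]$, or on $B$ if $S=st$.

If $v\ne s$, cut off the end piece $E(s,v;u)$. If $v=s$, then $u$ is next to $s$ on $S$. Among the remaining inner vertices choose a maximal set $Y$ such that every component of $D[Y]$ has at most two neighbors outside $Q$. Delete $Q$ and $Y$, and for each component with two such neighbors $q,q'$ add the edge $qq'$. Call the result $L$. The newly exposed outer path of $L$ from $u$ to $c'$ is the \emph{front}.

\begin{lem}\label{peel}
The components of $D[Y]$ are pockets, and the paths $Q_K$ are edge-disjoint. The blocks of $L$ occur in sequence along $B$. Each is an edge or a patch whose tips are its first and last vertices on $B$. Its marks are the old marks it contains and, in the last block, the first edge of $S[u,t]$ if $u\neq t$.

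Define the \emph{children} to be these patches, the end piece, and, for each pocket, whichever of $P_K,P_K^+$ has fewer routes. Then at least $\prod W(P')$ routes of $P$, the product being over the children, visit $A$ before $cc'$ and $L$ after it.
\end{lem}
\begin{proof}
As $Q$ is clean, every component $K$ of $D[Y]$ has a neighbor outside $Q$. By maximality, vertices enclosed by $K\cup Q_K$ would belong to $Y$, and would form components with no such neighbor. This proves the first statement.

By maximality again, every nonempty subset of $L$ consisting of inner vertices of $D$ has at least three neighbors in $L$. Hence $L$ is connected, and each cut vertex of $L$ separates the path $B\cup S[u,t]$. Such a vertex is cofacial with $Q$, so by the choice of $u$ it is an internal vertex of $B$.

Consider a flap of a block that avoids the tips of the block and $u$. It contains an outer vertex of $D$, so its outer vertices lie inside $B$ or inside $S[u,t]$. It is then a flap of $D$, and contains an end of the second mark. Thus the blocks are patches.

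Join routes of the blocks to form a Hamiltonian path of $L$. Whenever this path uses the edge $qq'$ of a pocket $K$, and $qq'$ is not a mark of $P$, replace $qq'$ and $Q_K$ using a route of $P_K^+$. Let $Q$ absorb the other pockets, and begin with a route of the end piece. Different choices give different routes of $P$.
\end{proof}

We record two consequences of the construction.
\begin{itemize}
\item[(F1)] The front consists of the vertices of $L$ cofacial with $Q$. Each side of a child is a subpath of $A$, $B$, $S$, or the front, or it has diameter at most $3$ and lies within distance $2$ of $Q$, measured in $D$.
\item[(F2)] A vertex of $L$ at distance $k\ge1$ from $A$ is at distance at most $k-1$ from the front.
\end{itemize}

Our second operation runs along the base. Let $S,S'$ be the two outer paths from $s$ to $t$, and let $\tau$ be a \emph{target} of one of two kinds:
\begin{itemize}
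\item $P$ is a lens and $\tau$ is an inner vertex; or
\item $\tau$ is the mark, it lies on $S'$, its inner face misses $S$, and $P$ has no neck.
\end{itemize}
A cofacial pair $v\in S-t$, $u\in S'-s$ is \emph{late} if a curve joining them leaves $\tau$ on the side of $s$. The last edge of $S$ gives a late pair. Choose a late pair for which this side is minimal. Let $\phi$ be a face containing $u$ and $v$, taken on the side of $s$ if $uv$ is an edge. Consider the boundary path of $\phi$ from $v$ to $u$ on that side. Its internal vertices are inner, since an outer one would give a neck or an earlier late pair, or would put the mark on $\phi$. Let $q$ be the first of them.

If $u\ne t$, cut off the end piece $E(t,u;v)$. The cycle formed by $S[s,v]$, $vq$, an edge $qu$, and $S'[s,u]$ bounds a patch with tips $s,u$ and the additional mark $vq$. In this patch, peel $S[s,v]$. We call this a \emph{half turn from $s$}. By minimality, $\tau$ lies in neither end piece.

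The graph $L$ is now a single block with consecutive tips $q,u$. The edge $qu$, if it is new, is not used by the resulting routes: either $L$ is a patch, whose routes avoid it, or $L=qu$ and it is replaced by a path through a pocket. If $L$ has two marks, we obtain a \emph{turn} by also peeling its side from $q$ along the front. Otherwise the half turn is already a turn. All children of a turn have at most one mark.

\begin{lem}\label{options}
In each of the following cases the two options give disjoint sets of routes.
\begin{itemize}
\item[(i)] There is a target and $S=st$. The options are a half turn from $s$, and marking the first edge of $S'$ and peeling the single vertex $s$.
\item[(ii)] There is a target and neither $S$ nor $S'$ is an edge. The options are the half turns from $s$ and from $t$.
\item[(iii)] $S\ne st$, there is no neck, the mark meets no tip, and its inner face contains no edge of $S$. The options are peeling $A$ and peeling $B$.
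\end{itemize}
\end{lem}
\begin{proof}
In (i) the routes have different first edges.

In (ii), let $(v,u)$ and $(v^*,u^*)$ be the pairs chosen from $s$ and from $t$. The target lies between them and there is no neck, so $v^*$ is not after $v$, and $u^*$ is not after $u$. Choose a vertex $w$ of $S'[u^*,u]$ that is not a tip. By minimality of the pairs, $w$ belongs to $L$ in both options. So $v$ precedes $w$ in the first option and follows $w$ in the second.

In (iii), let $v^*$ be the last vertex of $S$ cofacial with $A$, and $v$ the first cofacial with $B$. If $v$ came before $v^*$, the two curves would cross within one face. That face would give a neck, or contain both the mark and an edge of $S$. So $v\in S[v^*,t]$. Hence $v$ follows the mark in the first option and precedes it in the second.
\end{proof}

\section{Patches with many routes}

\begin{lem}\label{long}
\textup{(i)} A patch without necks whose mark is at distance $k$ from its base has $2^{\Omega(k)}$ routes.

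\textup{(ii)} Suppose $W(P)\le2^f$, and $P$ has $k$ chains from $A$ to $B$, pairwise at distance at least $2$, with an inner vertex between any two consecutive ones. Then $k=O(f)$.
\end{lem}
\begin{proof}
For (i), let $k\ge10$ and use Lemma~\ref{options}(i) or (ii), completing half turns to turns. Each option has a child containing the mark whose base is within distance $2$ of $S$. Its other sides lie in $S'$, so it has no neck. Induction gives (i).

For (ii), split at necks as long as possible. All but one of the resulting patches are loose. If such a patch $P'$ contains $j\geq1$ of the given inner vertices, then at least $j-3$ of the chains separate its base from its mark. So $j=O(1+\log W(P'))$ by (i). If $P'$ is loose, then $W(P')\ge2$ by Lemma~\ref{exist}. Now sum over $P'$.
\end{proof}

\begin{lem}\label{deep}
A loose patch with a vertex $y$ of depth $k$ has $2^{\Omega(k)}$ routes. In a lens, a half turn with target $y$ already gives $2^{\Omega(k)}$ routes.
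\end{lem}
\begin{proof}
Let $k\ge10$. In a loose patch with a mark, split at necks, keep the patch containing $y$, and peel $A$ or $B$. There is no end piece, and the blocks are edges or lenses. In a lens, use the two options of Lemma~\ref{options}(i) or (ii) with target $y$. Then $y$ is in no end piece, and the blocks are edges or loose patches. In either situation, if $y$ lies in a block, continue with that block. If it lies in a pocket $K$ with one neighbor outside $Q$, continue with the lens $P_K$.

Suppose that $y$ lies in a pocket $K$ with two such neighbors $q,q'$. By Lemma~\ref{exist} we may make the path in $L$ use $qq'$. Let $L_0$ be the block of $D[K\cup\{q,q'\}]+qq'$ containing $qq'$. Any good cycle of $L_0$ through $qq'$ gives a replacement for this edge, as $Q$ absorbs the rest of $K$. If $y\in L_0$, then by (\ref{torso}) we may continue with the lens $(L_0)_y$. Otherwise $y$ hangs from a cut vertex of $L_0$. Choose the cycle through that vertex; then $y$ lies in a pocket that is a lens.

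Each step lowers the depth of $y$ by at most $3$. At least one of any two consecutive steps starts from a lens, and so has two disjoint options. The lemma follows by induction.
\end{proof}

A \emph{room} is a $3$-connected lens $D$ with consecutive tips. Let $C$ be its outer cycle. As $C$ is a facial cycle of a $3$-connected plane graph, $D-C$ is connected. Put $H=D-(C-t)$. A \emph{wedge at $m$} is a component $K$ of $H-m$ not containing $t$, where $m\ne t$. It is a pocket of $C-t$, say with $Q_K$ from $p$ to $p'$.

Let $J$ be $P_K$ together with $m$ and its edges to $K$. The edges of $J$ in a route of $D$ form a path between two of $p,m,p'$. A \emph{rerouting} replaces it by any path of $J$ with the same ends and the same vertex set.

\begin{lem}\label{wedge}
Let $K$ be a wedge at $m$, and let $y\in K$.
\begin{itemize}
\item[(i)] If $y$ is at distance at least $5$ from $m$, every route has at least two reroutings.
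\item[(ii)] If $y$ has depth $k$ and lies in a block of $H$ with $m$, every route has $2^{\Omega(k)}$ reroutings.
\end{itemize}
\end{lem}
\begin{proof}
Paths from $p$ to $p'$ avoiding $m$ are routes of the lens $P_K$. Paths from $p$ to $m$ through $p'$ arise from the loose patch $J+pm$ with a mark at $p'$. For paths from $p$ to $m$ avoiding $p'$, take the $3$-connected disc $J+pm+mp'$ with tips $p,p'$ and mark $mp'$. Peeling $p'$ leaves a loose patch with tips $p,m$. In these cases and their mirror images, apply Lemmas~\ref{exist} and \ref{deep}.

It remains to treat paths from $p$ to $p'$ through $m$. Now $m$ has at least two neighbors in $K$, and $J$ is a patch with a mark at $m$.

For (i), the only possible flap without tips is $\{m\}$; split it off if it is a flap. Then Lemma~\ref{options}(iii) applies, unless the mark is now a cut edge $xx'$ of $K$ whose face contains an edge of $Q_K$. In that case, deleting these two edges leaves two parts, to be covered by paths from $p$ to $x$ and from $x'$ to $p'$. After adding $px$ or $x'p'$, the part containing $y$ is a loose patch with an inner vertex. So it has two routes.

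For (ii), $J+pm$ is a lens with tips $p,p'$. Make a half turn from $p$ along $Q_K$ with target $y$. If this cut off an end piece at $p$, its cut would contain a vertex separating $m$ from $y$ in $H$. So there is no such piece, and the routes obtained avoid $pm$. Apply Lemma~\ref{deep}.
\end{proof}

\begin{lem}\label{step}
Let $L$ be a block of $H$ with at least three vertices. There are vertices $w,m\in L$ on an inner face $\phi$ of $D$ such that $L+wm$ is a disc with outer edge $wm$, and every good path of $L$ from $w$ to $m$ is a subpath of a route of $D$. The face $\phi$ meets $C$ and does not contain the edge $st$.
\end{lem}
\begin{proof}
If $t\in L$, put $m=t$ and $K=D-C$. Otherwise let $m$ be the vertex of $L$ that separates it from $t$, and let $K$ be the wedge containing $L-m$. Let $p,p'$ be the first and last neighbors of $K$ on $C-t$, starting from $s$. Let $p'q$ be the last edge from $C-t$ to $K$, and let $\phi$ be the face following it. The boundary of $\phi$ runs from $q$ through $K$ to $m$. Let $w$ be its first vertex in $L$. The vertices between $w$ and $m$ have no neighbors outside $L$, so $L+wm$ is a disc.

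Using Lemma~\ref{tutte}(i) in the blocks between $q$ and $w$, extend the given path to a good path $T$ from $q$ to $m$. The path $Q=(C-t)[p,p']$ absorbs the components of $K-T$. This gives a path from $p$ to $m$ covering $Q\cup K\cup\{m\}$, which is a route if $m=t$.

Let $m\ne t$. Replacing $K$ and the interior of $Q$ by a triangle $pmp'$ gives a $3$-connected graph. Delete $p'$ from it. In the resulting disc every flap contains $p$, $m$, or the successor $p''$ of $p'$ on $C$: any other flap is adjacent to $p'$, and so is a set of inner vertices of $D$ with three neighbors. By Lemma~\ref{tutte}(ii) this disc has a Hamiltonian cycle through $pm$, $st$, and an edge at $p''$. Replace $pm$ by the path found above, and delete $st$.
\end{proof}

Let $\R$ be the vertex--face incidence graph of $G$. We call its elements \emph{nodes}. For a face $a$, let $D_a$ be $G$ drawn with outer face $a$. For a vertex $a$, let $D_a$ be $G-a$ drawn with $a$ in the outer face. This is a $3$-connected disc; denote its outer cycle by $C_a$.

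We turn $D_a$ into a room $P_a$. If $a$ is a face, take two consecutive tips. If $a$ is a vertex, take as tips the two neighbors of $a$ on some face at $a$, and join them across that face. Routes of $P_a$ extend to Hamiltonian cycles of $G$, so $W(P_a)\le2^f$. By Lemmas~\ref{long}(i) and \ref{deep},
\begin{equation}\label{diam}
P_a\text{ has diameter }O(f).
\end{equation}

\section{Sweeping a patch}

Let $P$ be a patch with one mark and $W(P)\le2^f$. One of its sides may be declared \emph{protected}. The \emph{sweep} of $P$ is a rooted tree of patches with root $P$, defined below. A side of a child is protected if it is inherited as a subpath of the protected side. A child that is a lens receives as its mark the first edge of its newly exposed outer path. Each patch is treated by the first rule that applies.
\begin{itemize}
\item[(S1)] If there is a neck, split there.
\item[(S2)] If the mark meets a tip, say $c=s$, peel $s$. The only child is $D-s$, unless this is an edge. Subpaths of its front are called \emph{stars} with \emph{center} $s$.
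\item[(S3)] If the face at the mark contains an edge $xy$ of $S$, with $x$ nearer to $s$, the children are $E(s,c;y)$ and $E(t,c';x)$. Their routes are joined by $cc'$.
\item[(S4)] Otherwise the patch is a \emph{fork}. Use Lemma~\ref{options}(iii) if $S\ne st$ and $S$ is protected or meets the face at the mark. In all other cases use Lemma~\ref{options}(i) or (ii), completing half turns to turns. Take the children of the option for which $\prod W$ is smaller.
\end{itemize}
Each fork contributes a factor $2$, so \emph{there are at most $f$ forks}. If $S$ meets the face at the mark, only one vertex is peeled. Hence every peeled path is a single vertex or part of an unprotected side or front. The unprotected sides of a child of a fork lie within distance $4$ of those of the fork.

A \emph{run} consists of $P$ or a child of a fork, together with its descendants under (S1)--(S3). Within a run, a side is \emph{old} if it is inherited from the root of the run. Every other side is a star, an edge, or a vertex, and so has diameter at most $2$. A patch of the run is \emph{free} if it has no old unprotected side.

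A \emph{cave} is a patch obtained from a free patch by (S2). Its \emph{body} consists of its vertices other than the tips. Its \emph{gate} consists of its tips $c',t$, the deleted vertex $s$, and the centers of those of $S,B$ that are stars. The gate has at most five vertices and diameter at most $10$.

Compared with $P$, inner vertices and internal vertices of a protected side have lost no neighbors. Internal vertices of a star have lost only its center. Thus \emph{all neighbors of the body in $P$ lie in the gate}.

The cave is a \emph{bay} if $S$ or $B$ is protected, and a \emph{tube} otherwise. A bay has a tip on the protected side of $P$, and at most two vertices of its gate are off that side. The body of a tube consists of inner vertices of $P$. Within a run, every cave below a tube is a tube.

In the next three lemmas distances are measured in $P$. A vertex $y$ is \emph{anchored} if it cannot be separated from the outer cycle of $P$ by at most five vertices, each at distance at least $10$ from $y$.

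\begin{lem}\label{survive}
Let $P'$ be a patch derived from $P$. Let $y\in P'$ be anchored and at distance at least $30$ from the outer cycle of $P'$. Then $y$ is an inner vertex of a fork in the run with root $P'$. In particular, $W(P')\ge2$.
\end{lem}
\begin{proof}
Follow $y$ down the run. New outer vertices arise only in (S2). If the result is not a tube, the patch to which (S2) was applied has an old side, and the deleted tip is within distance $5$ of such a side. So, up to and including the first tube, all outer vertices and centers are within distance $10$ of the outer cycle of $P'$. In particular $y$ remains inner. It cannot enter a tube, since it is anchored. Hence it reaches a fork.
\end{proof}

\begin{lem}\label{twosides}
Let $P'$ be derived from $P$, with $W(P')\le2^f$. Let $Y\subseteq V(P')$ be a $1000$-sparse set of anchored vertices at distance at least $40$ from the outer cycle of $P'$. Suppose each is joined to two given sides of $P'$ by chains of length at most $100$ in $P'$. Then $|Y|=O(f^2)$.
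\end{lem}
\begin{proof}
The chains form curves between the two sides that are far apart and linearly ordered. For the sides $A,B$, apply Lemma~\ref{long}(ii) to every second curve.

By symmetry it remains to consider the sides $A,S$ at the tip $s$. If the mark meets $t$, peel $t$ and continue with the block containing $s$. Otherwise peel $A$ and continue with the end piece. Set all other children aside. Stop when there is nothing to continue with, or when a side at $s$ has at most one edge; then only $O(1)$ members of $Y$ remain.

Throughout, the two sides at $s$ lie in the given sides, and the third is a vertex or a star. So the members of $Y$ stay at distance at least $30$ from all outer cycles. By Lemma~\ref{survive}, at most $f$ of the children set aside meet $Y$.

Consider such a child. Suppose it is the last block obtained by peeling $A$. Its two sides other than the base are the front and part of $S$. All but $O(1)$ of the curves of its members of $Y$ contain chains between these sides. So it has $O(f)$ members of $Y$, by Lemma~\ref{long}(ii). Any other child has $O(1)$, because a curve leaving it for $S$ passes within distance $1$ of one of at most four vertices.
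\end{proof}

\begin{lem}\label{oneside}
Let $X$ be a side of $P$. Let $Y$ be a $1000$-sparse set of anchored vertices of depth at least $40$, each within distance $60$ of $X$. Then $|Y|=O(f^3)$.
\end{lem}
\begin{proof}
Sweep $P$ with $X$ protected. By Lemma~\ref{twosides}, we may discard the members of $Y$ within distance $100$ of another side of $P$. By Lemma~\ref{survive}, each remaining $y$ passes from fork to fork until it first comes within distance $100$ of an unprotected side of a fork $P'$.

At most three members of $Y$ are this close to sides of $P'$ that are not old. The others that stop at $P'$ are at distance at least $96$ from all its unprotected sides, since they did not stop earlier. So their chains to $X$ lie in $P'$. Lemma~\ref{twosides} bounds their number by $O(f^2)$, and there are at most $f$ forks.
\end{proof}

From now on we sweep $P_a$ with the mark at $s$ and the side $B$ protected. Its unprotected sides are then the vertex $s$ and the edge $st$.

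\begin{lem}\label{sides}
Every unprotected side in the sweep of $P_a$ is covered by $O(f^3)$ balls of radius $2000$ in $P_a$.
\end{lem}
\begin{proof}
Let the side $Z_0$ contain a $2000$-sparse set of size $N\ge8$. Trace it back through the sweep: $Z_i$ lies in the front of a peeled path $Z_{i+1}$. By (F1) the diameter drops by at most $2$ at each step, and the sequence ends only at a path of diameter at most $3$. So for some $k\in\{100,101\}$, the path $Z_k$ exists and lies in a side of a patch $P'$ of the sweep.

From each of the $N$ vertices follow a chain $z_0,\dots,z_k$ with $z_i\in Z_i$. Replace each added edge of $Z_0,\dots,Z_{k-1}$ by the path alongside it in its pocket. We obtain disjoint paths of $P'$, which the $N$ chains cross in the same order.

The first and last chains, together with $Z_0$ and $Z_k$, bound a rectangle in $P'$. Let $y=z_{50}$ on one of the other chains. A chain from $y$ that leaves the rectangle reaches the first or last chain, or crosses at least $49$ disjoint paths. So $y$ has depth at least $40$ in $P'$.

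We claim that $y$ is anchored in $P'$. Suppose that a set $Z$ of at most five vertices, each at distance at least $10$ from $y$, separates it from the outer cycle. One of $Z_{50},\dots,Z_{55}$ misses $Z$, and it lies in the same component as $y$. Then each of the $N$ chains passes within distance $1$ of $Z$ on its way from this path to $Z_k$. This is impossible, as the chains are far apart.

Lemma~\ref{oneside}, applied to $P'$, gives $N=O(f^3)$.
\end{proof}

Let $\Omega$ be the set of vertices within distance $20$ of an unprotected side of $P_a$ or of a fork. By Lemma~\ref{sides}, it is covered by $O(f^4)$ balls of bounded radius.

Every vertex disappears from the sweep either near a path peeled at a fork, or as a tip or an end of a mark in a run. In a patch that is not free, the tips and the ends of the mark lie in $\Omega$. In a free patch they lie within bounded distance of the gate of the last cave above it in the run, or of $\Omega$ if there is none. Indeed, the unprotected sides of a free patch have bounded diameter. Rule (S1) only shortens $A$ and $B$, and (S3) occurs at most once between two applications of (S2).

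Hence every vertex is within bounded distance of $\Omega$ or of a gate. For an outer vertex of $P_a$, consider the step at which it stops being an internal vertex of a protected side. This shows that it is within bounded distance of $\Omega$ or of the gate of a bay.

Along each branch of each run, select the first cave. After that, select a cave whenever its gate is at distance more than $1000$ from the last selected gate. The selected caves form a forest. Delete its leaves to get $\mathcal F$. Define $\mathcal F_0$ in the same way using bays only. For each cave in these forests choose a \emph{witness}: a tip of a selected child, taken on the outer cycle in the case of $\mathcal F_0$. The witness lies in the body, at a distance from the gate that exceeds $1000$ but is bounded. We have shown the following.
\begin{itemize}
\item[(C1)] Every vertex is within bounded distance of $\Omega$ or of a gate of $\mathcal F$. For outer vertices, $\mathcal F_0$ suffices.
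\item[(C2)] The witnesses of the children of a cave form a $100$-sparse set in a ball of bounded radius. The roots fall into at most $f+1$ groups, according to the fork above their run. The witnesses of a group form a $100$-sparse set in $O(f^4)$ balls of bounded radius.
\item[(C3)] Both forests have height $O(f)$, by (\ref{diam}).
\end{itemize}

A \emph{binary tree of height $j$} is a family of caves $T_\sigma$, indexed by the binary words of length at most $j$, in which $T_{\sigma0}$ and $T_{\sigma1}$ are incomparable descendants of $T_\sigma$. Consider a rooted tree of height $d$ with at most $k$ children per vertex. If it contains no binary tree of height $j$, then
\begin{equation}\label{tree}
\text{it has at most }((d+1)(k+1))^j\text{ vertices.}
\end{equation}
This follows by induction, since the vertices whose subtrees contain a binary tree of height $j-1$ form a path.

\section{Finding a large band}

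A \emph{strip} is a path of vertices of degree $4$, all adjacent to two further vertices $a,b$. For nodes $a,b$ of $\R$, a vertex other than $a,b$ is a \emph{pinch} if it lies on both $C_a$ and $C_b$, and \emph{hidden} if it lies on neither.

A \emph{ladder} consists of two disjoint paths $X\subseteq C_a$ and $Y\subseteq C_b$ without pinches (the \emph{rails}) and the edges between them (the \emph{rungs}). We require rungs at both ends, and no vertex in the region between the rails. A \emph{band} is a strip or a ladder, and $a,b$ are its \emph{hubs}. The aim of this section is the following result.

\begin{theo}\label{band}
Fix $K$, and let $h(G)\le n^K$. For every $Y\subseteq V(G)$, some band contains at least $|Y|/n^{o(1)}$ vertices of $Y$.
\end{theo}

A \emph{bundle} is a family of internally disjoint paths of length at most $r$ in $\R$, between two nodes $a,b$. Here $r$ is a constant, on which implied constants may depend. The paths divide the sphere into cyclically ordered closed \emph{sectors}. A node other than $a,b$ lies in at most two sectors. So a chain of length $k$ avoiding $a,b$ meets $O(k)$ sectors.

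\begin{lem}\label{twohubs}
All but $O(f^2)$ sectors of a bundle can be grouped into $O(f^2)$ intervals, such that in each interval the vertices other than $a,b$ lie in one band with hubs $a,b$.
\end{lem}
\begin{proof}
Suppose first that $a$ is a vertex of the face $b$. Then the paths give nested cuts of $D_a$. Take two neighbors of $a$ in the first sectors as tips, and a mark in the last sectors. By Lemma~\ref{long}(i) there are only $O(f)$ sectors. So assume that $a,b$ are not incident.

If $a$ or $b$ is a face, or if they lie on a common face, then pinches occur in only $O(1)$ sectors, since $G$ has no cut of size at most $3$. Otherwise, if there are at least two pinches, they divide $G-a-b$ into a cyclic sequence of edges and lenses with nonconsecutive tips. When there are at least two lenses, a Hamiltonian cycle of $G-a-b$ crosses each from tip to tip.

We claim that there are at most $f+O(1)$ lenses. Take a Hamiltonian cycle of $G$. Its four edges at $a$ and $b$ meet $O(1)$ lenses. The interior of every other lens is covered by a route, which can be chosen in two ways by Lemma~\ref{exist}. This proves the claim. The pinches between consecutive lenses form strips.

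It remains to show that an interval $J$ of sectors without pinches has $O(f)$ sectors containing hidden vertices. Indeed, an interval with neither pinches nor hidden vertices lies in a ladder, apart from $O(1)$ sectors at its ends. Let $\gamma$ be a shortest path from $a$ to $b$ in $\R$. By discarding $O(1)$ sectors and treating two parts separately, we may assume that $J$ is many sectors away from $\gamma$, compared with $r$.

\medskip
\emph{Case 1: $a$ is a vertex.} Let $s\ne b$ be a neighbor of $a$ on the first face of $\gamma$. Let $t$ be a neighbor of $a$ in the median of the sectors of $J$ containing hidden vertices. Make $D_a$ a patch with tips $s,t$, whose side $A$ runs along that face from $s$ to the next vertex of $\gamma$. Peel $A$, pass to the last block, and repeat, always peeling the previous front.

Until we peel $b$, or a vertex of the face $b$, the front stays within $O(1)$ sectors of $\gamma$. Apply (F2) to a vertex of $C_b$ in $J$. It shows that we peel $b$ or one of its vertices within $r$ steps. Stop after that step.

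At each step, $u$ and the cut vertices of $L$ lie on $C_a$ and are cofacial with the peeled path. So they are near $\gamma$ or are pinches, and they lie outside $J$. A pocket has a neighbor near $\gamma$. Also, a path of the bundle in $J$ that meets a pocket passes next to one of its at most two neighbors in $L$. So pockets reach only $O(1)$ sectors into $J$. Thus the rest of $J$ lies in the final patch, with its hidden vertices inner and its part of $C_b$ on the front.

The tip $t$ divides the remaining part of $C_a$ into the base and the side $B$. In the half of $J$ along $B$, the paths of the bundle give chains from $B$ to the front. Lemma~\ref{long}(ii) gives the bound.

\medskip
\emph{Case 2: $a$ and $b$ are faces.} Let $x_0\in C_a,\dots,x_\delta\in C_b$ be the vertices of $\gamma$. Take $s=x_0$. Choose $t$ next to it on $C_a$ so that the inner face at $st$ is not the next node of $\gamma$. Let the target be a hidden vertex well inside $J$.

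If $\delta$ is even, begin with a half turn from $s$ and then peel its front. If $\delta$ is odd, begin with the other option of Lemma~\ref{options}(i). Continue in the lens containing $J$: make a half turn along its newly exposed path, peel the resulting front, and repeat.

Each peeling lowers the distance from the exposed path to $C_b$ by at most one. We can make it lower that distance by exactly one. After the first step, a shortest chain to $C_b$ is shorter than $\delta$, so it avoids $C_a$. Hence (F2) applies, unless the chain starts through the face $\phi$ of a half turn. The half turns from the two tips have different faces $\phi$, so one of them avoids this.

By the choice of the start, the first peeling to remove a vertex of $C_b$ is therefore a half turn. It leaves a patch whose base is one edge and whose other sides are the front and part of $C_a$. As in Case 1, this patch contains all but $O(1)$ sectors of $J$, and Lemma~\ref{long}(ii) applies.
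\end{proof}

We find bundles with the sunflower lemma \cite{ER}: more than $r!\,k^r$ sets of size $r$ include $k$ whose pairwise intersections all equal one core. Suppose each $y\in Y$ has two walks of bounded length in $\R$ to two fixed nodes. Then there is a subset of size $\Omega(|Y|^c)$, for a constant $c>0$, on which the two walks first meet the core at fixed nodes $a'$ and $b'$. Up to those nodes, the walks of different vertices are disjoint. If $a'\ne b'$, they contain a bundle between $a'$ and $b'$, with at most two of these vertices in each sector.

Put $\lambda=2^{(\log f)^2}$.

\begin{lem}\label{onehub}
For every node $a$, a binary tree of bays in $\mathcal F$ has height $O(\log f)$. The outer cycle of $P_a$ is covered by $\lambda^{O(1)}$ balls of bounded radius.
\end{lem}
\begin{proof}
Consider a binary tree of bays of height $j$, and let $H$ be defined for the room $P_a$. Let $U_\sigma$ be the set of inner vertices of $P_a$ in the body of $T_\sigma$. For nonempty $\sigma$, this set has at most two neighbors in $H$.

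Call a wedge at $m$ \emph{large} if it has a vertex at distance at least $5$ from $m$. Wedges are nested or disjoint, so by Lemma~\ref{wedge}(i) there are at most $f$ minimal large wedges. Hence some $U_\sigma$ with $|\sigma|=\lceil\log f\rceil+1$ contains no large wedge.

A wedge at $m$ is cut off by three vertices within distance $1$ of $m$. If $m$ is within distance $20$ of $U_{\sigma0}$, then its wedges lie in $U_\sigma$ and are not large. If $m$ is farther away, it does not separate vertices within distance $5$ of $U_{\sigma0}$ from each other. So one block $L$ of $H$ comes within distance $5$ of every vertex of $U_{\sigma0}$.

For $\tau$ properly extending $\sigma0$, the set $V_\tau=U_\tau\cap L$ is therefore a flap of $L$. Let $L_\tau$ be the disc formed by $V_\tau$, its two neighbors, and an edge $e_\tau$ between them. Let $g(\tau)$ count the good cycles of $L_\tau$ through $e_\tau$. Replace $V_{\tau0}$ and $V_{\tau1}$ by edges and apply Lemma~\ref{tutte}(ii). This gives
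\[ g(\tau)\ge g(\tau0)\,g(\tau1). \]
Also $g(\tau)\ge2$. Otherwise, by Lemma~\ref{tutte}(ii), the only such cycle is the outer cycle. Then $L_\tau$ has no inner vertex and no chord, so all its vertices are cofacial. But it has vertices near both the gate and the witness, a contradiction.

Take $w,m$ from Lemma~\ref{step}. Choose $\tau$ extending $\sigma0$, of length $|\sigma|+3$, with $w,m\notin V_\tau$. By Lemma~\ref{tutte}(i), $L$ has at least $g(\tau)$ good paths from $w$ to $m$. So $2^{j-|\tau|}\le f$, and $j=O(\log f)$.

Next let $Y$ be a $100$-sparse set of outer vertices in a ball of bounded radius. We claim that $|Y|\le f^{O(1)}$. Give each $y\in Y$ a chain to the center of the ball, and a walk of length at most $2$ to $a$ outside $P_a$. The sunflower lemma gives a bundle between distinct nodes $a',b'$, where $b'$ is a vertex or an inner face of $P_a$.

Discard the $O(1)$ sectors containing a face at $b'$ that is not an inner face of $P_a$. In each interval of Lemma~\ref{twohubs}, the remaining vertices are on or adjacent to $C_{b'}$, so they are within distance $4$ of each other in $P_a$. Thus each interval contains at most one member of $Y$, and the claim follows.

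By (C2), (C3), and (\ref{tree}), we get $|\mathcal F_0|\le\lambda^{O(1)}$. Now use (C1).
\end{proof}

\begin{lem}\label{ball}
Let $Y$ be a set of vertices joined to one node by paths of bounded length in $\R$. If every band contains at most $k$ vertices of $Y$, then $|Y|\le(k\lambda)^{O(1)}$.
\end{lem}
\begin{proof}
By the sunflower lemma, $\Omega(|Y|^c)$ of the vertices have paths of bounded length to a node $a$ that are otherwise disjoint. Each of them is joined to the outer cycle of $P_a$ by a path of bounded length in $\R-a$. By Lemma~\ref{onehub}, a fraction $\lambda^{-O(1)}$ of them have walks of bounded length in $\R-a$ to one node. A second application of the sunflower lemma gives a bundle between $a$ and another node. By Lemma~\ref{twohubs}, it has $O(kf^2)$ paths.
\end{proof}

\begin{lem}\label{tubes}
A binary tree of tubes in $\mathcal F$ has height $O(\sqrt f)$.
\end{lem}
\begin{proof}
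Let $D$ be a room derived from $P_a$, with two vertices $y_0,y_1$ of depth at least $k\ge10$. We describe a \emph{step}, which produces a smaller room $D'$ whose outer vertices have depth at most $1$ in $D$.

Suppose $y_0,y_1$ lie in different blocks of $H$. Name them so that the block of $y_1$ does not lie between $t$ and the block $L$ of $y_0$. Apply Lemma~\ref{step} to $L$, and put $D'=(L+wm)_{y_0}$. Lemma~\ref{wedge}(ii) applies to a wedge containing $y_1$ and disjoint from $L$. With (\ref{torso}) this gives
\begin{equation}\label{gain}
W(D)\ge W(D')\,2^{\Omega(k)}.
\end{equation}

Suppose they lie in the same block $L$. Apply Lemma~\ref{step}, and put $D_i=(L+wm)_{y_i}$. If $D_0\ne D_1$, name them so that $D_0$ does not lie between $wm$ and $D_1$, and put $D'=D_0$. If $D_1$ lies between $wm$ and $D_0$, mark its edge leading to $D_0$. By Lemma~\ref{tutte}(i) and (ii), any routes of $D_0$ and $D_1$ combine into a good cycle through $wm$. As $D_1$ is loose, Lemma~\ref{deep} gives (\ref{gain}) again.

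In these two cases we say that the step \emph{separates}. In the remaining case put $D'=D_0=D_1$, so that $W(D)\ge W(D')$.

We can lower the depth of a prescribed inner vertex within two steps. Take a shortest chain to it from the outer cycle, and name the tips so that the chain does not start at $t$. Its second vertex is not inner in $D'$, unless its first face is the face $\phi$ of Lemma~\ref{step}. In that case it now starts in the face at the edge joining the tips of $D'$, and this cannot be $\phi$ in the next step.

Now suppose that a binary tree of height $j\ge20$ has its root, including the gate, at depth at least $10$ in $D$. Choose $y_i$ in the body of a leaf below $T_{i0}$. Make steps until one separates. If the outer cycle comes within distance $1$ of the gate of $T_0$ or $T_1$, use the next steps to remove the vertices of that gate from the interior. This takes at most $110$ steps. As the interior of a room is connected, a separating step occurs by then.

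Consequently the outer cycle stays far from the gates of $T_{00}$ and $T_{10}$ up to the separating step. So (\ref{gain}) holds with $k=j-2$. Moreover, $D'$ contains the binary tree below $T_{00}$ or $T_{10}$ at depth at least $10$. By induction, $W(D)\ge2^{\Omega(j^2)}$.

Apply this in $P_a$ to the tree below a child of the root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{band}]
Take $f=K\log n$. As $G$ has minimum degree at least $4$, it has a triangular face $a$. Every band has diameter less than $100$ in $P_a$. By (C2) and Lemma~\ref{ball}, the forest $\mathcal F$ has $\lambda^{O(1)}$ roots and $\lambda^{O(1)}$ children per cave. By Lemmas~\ref{onehub} and \ref{tubes}, its binary trees have height $O(\sqrt f)$. So by (C1), (C3), and (\ref{tree}), $V(G)$ is covered by $\lambda^{O(\sqrt f)}=n^{o(1)}$ balls of bounded radius.

Let $\mu\ge1$ be the largest number of vertices of $Y$ in a band. We may assume that $|Y|/\mu$ is large. Keep each vertex of $Y$ independently with probability $1/\mu$. A given band keeps at least $k$ vertices with probability at most $1/k!$, and there are $O(n^6)$ bands. So some outcome keeps at least $|Y|/(2\mu)$ vertices, with at most $\log n$ in each band. By Lemma~\ref{ball}, each of the balls contains $n^{o(1)}$ kept vertices. Hence $|Y|/\mu\le n^{o(1)}$.
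\end{proof}

Here a single rung, or a single vertex, may be regarded as a degenerate band. This only serves to ensure $\mu\geq1$.

\section{The sharp quadratic bound}

Consider a ladder with rails $X=x_1x_2\dots$ and $Y=y_1y_2\dots$. Every internal vertex of a rail meets a rung. If it is not adjacent to its hub, it meets at least two rungs, and they end at consecutive vertices.

\begin{lem}\label{rail}
If $k$ consecutive internal vertices of $X$ are not adjacent to $a$, then $k=O(f)$.
\end{lem}
\begin{proof}
Divide this stretch of the ladder by rungs into five parts, each with about $k/5$ vertices of $X$. For a Hamiltonian cycle $F$ and a rung $x_iy_j$, count the edges of $F$ in the ladder from $\{x_1,\dots,x_i,y_1,\dots,y_j\}$ to later vertices. Along the stretch, the parity of this number changes exactly at the edges of $F$ to $b$.

We apply Lemma~\ref{tutte}(iv). If $b$ has neighbors in both the second and the fourth part, choose $F$ through an edge from $b$ to each. Otherwise choose $F$ through a path $y_jx_iy_{j+1}$ in a part with no neighbor of $b$; the count at $x_iy_j$ is then $1$. In both cases there is a part in which the count is odd throughout and $F$ has no edge to $b$.

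So $F$ crosses this part as a single path. Its vertices lie on a cycle with no vertex inside, so it visits each rail in order. It visits at most three vertices of $X$ in succession. Indeed, between visits to $y_j$ and $y_{j+1}$, all but the first and last vertices visited have both rungs ending in $\{y_j,y_{j+1}\}$.

Take the first step $x_iy_j$ of this path from $X$ to $Y$, and its last step $y_lx_m$ from $Y$ to $X$. The subpath from $y_j$ to $y_l$ covers $Y[y_j,y_l]$ and $x_{i+1},\dots,x_{m-1}$. All rungs of these vertices of $X$ end in $Y[y_j,y_l]$. So we may replace the subpath by $Y[y_j,y_l]$, with each of these vertices inserted between two of its neighbors.

Group these vertices into consecutive pairs $x,x'$. Let $y_g$ be the last neighbor of $x$. Then $x'$ is adjacent to $y_{g+1}$, so the pair can also be inserted as $y_gxx'y_{g+1}$. The choices for different pairs are independent. Hence $h(G)\ge2^{\Omega(k)}$.
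\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Theorem~\ref{band}, some band has $n^{1-o(1)}$ vertices. If it is a strip, its hubs have this degree. If it is a ladder, apply Lemma~\ref{rail} to its longer rail with $f=K\log n$. The hub of that rail is a vertex with $n^{1-o(1)}$ neighbors on it.
\end{proof}

A vertex is \emph{plain} if it is the middle vertex of a strip on three vertices.

\begin{lem}\label{cubic}
A ladder contains $O\big(f+(f^2h(G))^{1/3}\big)$ vertices that are not plain.
\end{lem}
\begin{proof}
Call $j$ a \emph{link} if $x_jy_g$ and $x_{j+1}y_{g+1}$ are rungs for some $g$. Let $N$ be the number of links. The faces of the ladder are triangles and quadrilaterals. Each quadrilateral gives a link, and so do two consecutive triangles with edges on different rails. The rail edges of consecutive triangles with a common apex form a path whose internal vertices are a strip. So the ladder has $O(N+1)$ vertices that are not plain.

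By Lemma~\ref{rail}, we may assume that $a$ is a vertex and that $N/f$ is large. There are then $\Omega(N^3/f^2)$ triples $i<j<k$ such that $j$ is a link, $j+1<k$, and $x_i,x_k$ are internal vertices of $X$ adjacent to $a$. We construct a different Hamiltonian cycle for each triple.

Let $q\in Y$ be the neighbor of $x_{i-1}$ on the face of the ladder at $x_{i-1}x_i$. Let $q'\in Y$ be the neighbor of $x_{k+1}$ on the face at $x_kx_{k+1}$. The rail $Y$ lies in the connected graph $I=D_a-C_a$. Apply Lemma~\ref{tutte}(i) in the blocks along $Y$. This gives a good path $T$ of $I$ from $q$ to $q'$ through $y_gy_{g+1}$. By planarity, $y_g$ comes first on $T$.

Delete $x_{i-1}x_i$, $x_jx_{j+1}$, and $x_kx_{k+1}$ from $C_a$. The inner faces at these three edges meet $T$. So every component of $I-T$ is a pocket of one of the three remaining paths. Let those paths absorb their pockets. We obtain the Hamiltonian cycle
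\[
a,\quad x_i\cdots x_j,\quad T[y_g,q],\quad x_{i-1}\cdots x_{k+1},\quad T[q',y_{g+1}],\quad x_{j+1}\cdots x_k,\quad a,
\]
where $x_{i-1}\cdots x_{k+1}$ goes the other way around $C_a$.

The edges at $a$ determine $i$ and $k$. The vertex $x_j$ is the last vertex of $X[x_i,x_k]$ visited before $x_{i-1}$. So $h(G)=\Omega(N^3/f^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $n$ be large, and suppose that $G$ is not a double wheel and $h(G)\le3n^2$. A strip has at most two vertices that are not plain. By Theorem~\ref{band} and Lemma~\ref{cubic}, $G$ has at most $n^{2/3+o(1)}\le n^{0.7}$ such vertices.

A hub of a strip on three vertices is not plain, as otherwise $G$ would be the octahedron. Thus adjacent plain vertices have the same hubs. As $G$ is not a double wheel, the plain vertices induce disjoint strips. Each is adjacent to a vertex of degree $4$ that is not plain, so there are at most $4n^{0.7}$ of them. Let $S_1,S_2,\dots$ be those with at least $n^{0.2}$ vertices. Let $S_i$ have $\ell_i$ vertices and hubs $a_i,b_i$. Then $\sum\ell_i=(1-o(1))n$.

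A \emph{break} of a cycle is an edge of some $S_i$ that it does not use. A Hamiltonian cycle has $k_i\le2$ breaks in $S_i$, since at most six of its edges leave $S_i$. The breaks divide the strips into segments. If we change the lengths of the segments and keep the attachments of their ends, we get another Hamiltonian cycle. This operation divides the Hamiltonian cycles whose segments all have at least two vertices into \emph{classes}. A class has
\[ \prod_i\binom{\ell_i-k_i-2}{k_i} \]
members.

For $i\le j$, let $N_{ij}=N_{ji}$ be the number of classes with exactly two breaks, one in $S_i$ and the other in $S_j$. We make one exception. If some class with at least three breaks has two breaks placed in this way, put $N_{ij}=8$. The size of a class with at least three breaks exceeds eight times the sum of $\ell_i\ell_j$ over its pairs of breaks, since all $\ell_i\ge n^{0.2}$. Therefore
\begin{equation}\label{sum}
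h(G)\ge\Big(\frac12-o(1)\Big)\sum_{i,j}N_{ij}\ell_i\ell_j,
\end{equation}
where the sum is over ordered pairs.

We now bound $N_{ij}$. In each construction below we may assume that no further breaks occur, as otherwise $N_{ij}=8$. The hubs $a_i,b_i$ lie on no common face, since they would form a $3$-cut with a middle vertex of $S_i$. Also $G-a_i-b_i$ is not a cycle. So by Lemma~\ref{delete} it has at least two Hamiltonian cycles.

\medskip
\emph{Case 1: $S_i$ and $S_j$ have the same hubs $a,b$; this includes $i=j$.} Take a Hamiltonian cycle of $G-a-b$, and delete an edge of $S_i$ and another of $S_j$. Each of the two resulting paths can be joined to $a$ and $b$ in two ways. So $N_{ij}\ge2\cdot4=8$.

\medskip
In the other two cases, choose a hub $x$ of $S_i$ and a hub $y\ne x$ of $S_j$. Take a Hamiltonian cycle of $G-x-y$, and insert $x$ into an edge of $S_i$ and $y$ into an edge of $S_j$. Different choices of $x$, $y$, and the cycle give different classes.

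\medskip
\emph{Case 2: the strips share exactly one hub.} There are three choices of $(x,y)$. In two of them, $x$ and $y$ are the hubs of one strip. So $N_{ij}\ge2+2+1=5$.

\medskip
\emph{Case 3: the four hubs are distinct.} There are four choices, so $N_{ij}\ge4$. By Lemma~\ref{delete}, $N_{ij}\ge5$ unless all four graphs $G-x-y$ are outerplanar.

\medskip
If $N_{ij}\ge5$ for all $i,j$, then (\ref{sum}) gives $h(G)\ge(5/2-o(1))n^2$.

Otherwise the exception in Case 3 occurs for some $i,j$. A strip on three vertices together with its hubs is not outerplanar. So the hubs of every $S_k$ meet all four pairs $\{x,y\}$, and must be $\{a_i,b_i\}$ or $\{a_j,b_j\}$. Let $L_1,L_2$ be the total lengths of the strips of these two kinds. By (\ref{sum}),
\[
h(G)\ge(1-o(1))\,(4L_1^2+4L_1L_2+4L_2^2)\ge(3-o(1))\,n^2. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAT} A. Alahmadi, R. E. L. Aldred, and C. Thomassen, Cycles in 5-connected triangulations, \emph{J. Combin. Theory Ser. B} \textbf{140} (2020) 27--44.

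\bibitem{BSC} G. Brinkmann, J. Souffriau, and N. Van Cleemput, On the number of Hamiltonian cycles in triangulations with few separating triangles, \emph{J. Graph Theory} \textbf{87} (2018) 164--175.

\bibitem{BC} G. Brinkmann and N. Van Cleemput, 4-connected polyhedra have at least a linear number of hamiltonian cycles, \emph{European J. Combin.} \textbf{97} (2021) 103395.

\bibitem{ER} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} \textbf{35} (1960) 85--90.

\bibitem{HST} S. L. Hakimi, E. F. Schmeichel, and C. Thomassen, On the number of Hamiltonian cycles in a maximal planar graph, \emph{J. Graph Theory} \textbf{3} (1979) 365--370.

\bibitem{LWY} X. Liu, Z. Wang, and X. Yu, Counting Hamiltonian cycles in planar triangulations, arXiv:2105.07551.

\bibitem{LY} X. Liu and X. Yu, Number of Hamiltonian cycles in planar triangulations, \emph{SIAM J. Discrete Math.} \textbf{35} (2021) 1005--1021.

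\bibitem{Lo} O. S. Lo, Hamiltonian cycles in 4-connected plane triangulations with few 4-separators, \emph{Discrete Math.} \textbf{343} (2020) 112126.

\bibitem{LQ} O. S. Lo and J. Qian, Hamiltonian cycles in 4-connected planar and projective planar triangulations with few 4-separators, arXiv:2104.12481.

\bibitem{S1} D. P. Sanders, On Hamilton cycles in certain planar graphs, \emph{J. Graph Theory} \textbf{21} (1996) 43--50.

\bibitem{S2} D. P. Sanders, On paths in planar graphs, \emph{J. Graph Theory} \textbf{24} (1997) 341--345.

\bibitem{TY} R. Thomas and X. Yu, 4-connected projective-planar graphs are Hamiltonian, \emph{J. Combin. Theory Ser. B} \textbf{62} (1994) 114--132.

\bibitem{Th} C. Thomassen, A theorem on paths in planar graphs, \emph{J. Graph Theory} \textbf{7} (1983) 169--176.

\bibitem{Tu} W. T. Tutte, A theorem on planar graphs, \emph{Trans. Amer. Math. Soc.} \textbf{82} (1956) 99--116.

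\bibitem{W} H. Whitney, A theorem on graphs, \emph{Ann. of Math.} \textbf{32} (1931) 378--390.

\end{thebibliography}
\end{document}
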